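# A Trichotomy for the Value Problem in Weighted Timed Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value of a weighted timed game is known to be computable if the game has one clock, if it is divergent, or if it has two clocks and is almost divergent. Without such a restriction, the Value Problem is undecidable from two clocks on. We show that this boundary is determined by the way clocks are reset along cycles. We give every cycle of the region graph a rank 1, 2 or 3, which ignores weights and players. With any number of clocks, the value is computable if all cycles have rank 1, or if the game is almost divergent and its cycles of weight 0 have rank at most 2. Conversely, any one cycle of rank 2 suffices for undecidability, and any one cycle of rank 3 suffices even for almost non-Zeno games.

## 1 Introduction

Timed automata [1] describe real-time systems by a finite control and clocks that can be tested and reset. In a *weighted timed game* (WTG), waiting and moving have costs, and each location belongs to one of two players. Min, the controller, has to reach a goal cheaply. Max, the environment, opposes her. The *value* is the infimum of the costs that Min can guarantee, and the *Value Problem* is to compare it with a threshold.

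This problem is undecidable [5]. With integer weights the value cannot even be approximated [10], although approximation is possible under a time bound [17].

One way to obtain decidability is to limit the clocks. One-clock games are decidable with non-negative weights [6] and with integer weights [14]. Two-clock games are not [11].

Another way is to restrict the weights of cycles. *Divergent* games, whose cycles have weight bounded away from 0, are decidable [4, 8]. If cycles of weight exactly 0 are also allowed, one gets *almost divergent* games, called *almost non-Zeno* when weights are non-negative. These are approximable [5, 9] but undecidable [5]. Vialard [16] proved that almost non-Zeno games with two clocks are decidable, and Guilmant, Ouaknine, Vialard and Wuttke [11] extended this to integer weights.

These results settle the problem as a function of the number of clocks. That number is a coarse measure: a scheduler with ten periodic timers need not resemble the automata built for the undecidability proofs. We ask for which timed automata the games played on them can be solved. Figure 1 gives the answer.

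| Rank of the automaton | All games | Almost divergent | Divergent |
|---|---|---|---|
| 1 (includes all one-clock automata) | **Decidable** | **Decidable** | Decidable [4, 8] |
| 2 (the maximum with two clocks) | **Undecidable** | **Decidable** | Decidable [4, 8] |
| 3 | **Undecidable** | **Undecidable** | Decidable [4, 8] |

*Figure 1. The Value Problem for games built on a given timed automaton. Each entry holds for every automaton of that rank, whatever its number of clocks. Bold entries are proved here.*

### Contributions

The *rank* of a cycle (Definition 6) measures what the clocks can remember from one round to the next. In rank 1 they retain only constants of the cycle. In rank 3 they can pass on a changing real number exactly. In rank 2 such a number passes only as a one-sided bound.

**Theorem 1.** *For any number of clocks, the value of a WTG is rational or infinite, and is computable, in each of the following cases.*

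- **(a)** *Weights are integers and every cycle has rank 1.*
- **(b)** *The game is almost divergent and every zero cycle has rank at most 2.*
- **(c)** *Weights are non-negative, and every cycle diverges, or has rank 1, or is a zero cycle of rank 2.*

The *pattern* of a cycle is its sequence of regions and clock operations. A game *follows* a pattern $\pi$ if its cycles do nothing to the clocks except repeat $\pi$ (Section 2).

**Theorem 2.** *Fix any pattern $\pi$. The Value Problem is undecidable:*

- **(a)** *for games with non-negative weights that follow $\pi$, if $\pi$ has rank 2 or 3;*
- **(b)** *for games with non-negative weights that follow $\pi$ and have only zero cycles, if $\pi$ has rank 3.*

The rank of a timed automaton $\mathcal A$ is the largest rank of its cycles, or 1 if it has none. It is computable in polynomial space (Proposition 9). A game is *built on* $\mathcal A$ if each of its cycles has the empty pattern or the pattern of a cycle of $\mathcal A$. Products of $\mathcal A$ with finite automata, with arbitrary owners and weights, are examples. The two theorems give the following.

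**Corollary 3.** *The Value Problem for games built on $\mathcal A$ is decidable if and only if $\mathcal A$ has rank 1. For almost divergent games built on $\mathcal A$, it is decidable if and only if $\mathcal A$ has rank at most 2. Both statements also hold with non-negative weights.*

Theorem 1 contains the decidability results of [4, 6, 8, 11, 14, 16], though not their complexity bounds. It also gives new decidable classes with unboundedly many clocks (Example 7). Class (c) is the largest possible for conditions that look only at the pattern of a cycle and at whether it is zero, diverging, or neither. Conditions on the actual rates can give further decidable cases, such as reachability-time games [12], and we do not classify those.

Theorem 2 is proved for the question "$\mathrm{Val}\ge c$?". It also holds for "$\mathrm{Val}\le c$?" in case (b), and in case (a) if negative rates are allowed. We leave open the comparison $\le$ in rank 2 with non-negative weights. With non-negative weights, case (a) uses affine final weights, or else one additional clock outside the cycles (Remark 20).

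Several ingredients come from earlier work.

- Kernels and semi-unfoldings are from [5, 9].
- The two simplifications of Section 5 are from [16], and we reprove them.
- The description of the value as a greatest fixed point is used for one clock in [14], and we rely on a bound from [7].
- The counter encoding adapts those of [5, 11].
- Cycles of region graphs have been classified before, for robustness and entropy [2, 15], by different invariants.

## 2 Definitions

A **WTG** has a finite set $\mathcal X$ of clocks and finitely many locations, each of which belongs to Min, belongs to Max, or is a goal. A transition has a guard, which compares clocks with integers, and a set of clocks to reset. Transitions have integer **weights** and non-goal locations have integer **rates**. As in [7, 9], each goal has a **final weight**, an affine function of the valuation with integer coefficients. Zero final weights give the model of [16].

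In a configuration $(\ell,\nu)$, the owner of $\ell$ chooses a delay $\delta\ge0$ and a transition whose guard holds at $\nu+\delta$. The weight of this move is $\delta$ times the rate of $\ell$, plus the weight of the transition. A play that reaches a goal weighs the sum of its moves and of the final weight. An infinite play weighs $+\infty$. The **value** $\mathrm{Val}(\ell,\nu)$ is the infimum, over strategies of Min, of the supremum of the weights of the resulting plays. The **Value Problem** asks whether $\mathrm{Val}(\ell,\nu)\bowtie c$, given a game, a rational configuration, a rational $c$ and ${\bowtie}\in\{\le,\ge\}$. As usual, clocks are bounded and there are no deadlocks.

A **cycle** is a non-empty closed path of the region graph [1], not necessarily simple. It is a **zero cycle** if all runs along it have weight 0. A game is **almost divergent** if, in each strongly connected component, the runs along cycles have all their weights in $\{0\}\cup[1,\infty)$ or all in $(-\infty,-1]\cup\{0\}$. With non-negative weights, a cycle $\pi$ **diverges** if the infimum weight of a run along $\pi^n$ tends to infinity with $n$.

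A region of $[0,1)^{\mathcal X}$ is written $(X_0,\dots,X_p)$. Here $X_0$ is the set of clocks equal to 0, and $X_1,\dots,X_p$ are the non-empty classes of equal positive clocks, in increasing order.

**Definition 4.** A game is **elementary** if every location carries such a region and every transition is one of the steps below. A location is **anchored** if $X_0\ne\emptyset$, and **floating** otherwise.

| From | Step | Delay | Reset |
|---|---|---|---|
| anchored | idle | 0 | none |
| anchored | copy $x$ | 0 | one clock $x\notin X_0$ |
| anchored | leave | positive, no clock reaches 1 | none |
| floating | idle | any, no clock reaches 1 | none |
| floating | create $x$ | any, no clock reaches 1 | one clock $x$ |
| floating | wrap | until the clocks of $X_p$ reach 1 | $X_p$ |

Every game has an elementary form with the same values. Store regions and integer parts in the locations. Then replace each region transition by a chain of steps with the same owner and rate: leaves and wraps let time pass, and the clocks are then reset one at a time in a fixed order. We identify a cycle with its chain of steps. In an elementary game, a path can be followed from any valuation of its first region. It can also be followed so as to end in any given valuation of its last region.

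The **pattern** of a cycle is its sequence of regions and steps, with idle steps erased. A game **follows** $\pi$ if the pattern of each of its cycles is empty or a power of a rotation of $\pi$.

In the proofs, goals carry general **outputs** with values in $\overline{\mathbb R}=\mathbb R\cup\{\pm\infty\}$ in place of final weights. Outputs may depend on a tuple $z$ of parameters. A set or function is **semilinear** if it is definable in $(\mathbb R,+,<,1)$, a structure with effective quantifier elimination. To **solve** a game with semilinear outputs is to compute a formula defining $\mathrm{Val}$ as a function of $\nu$ and $z$.

Let $\mathcal F$ be the one-step operator. At a goal, $\mathcal Ff$ is the output. Elsewhere it is the owner's optimum, over all moves, of the weight of the move plus $f$ of its result.

**Lemma 5.** *$\mathrm{Val}$ is the greatest $f$ with $f\le\mathcal Ff$. Let $\mathcal C$ be a family of functions closed under $\mathcal F$ and under arbitrary infima. Then $\mathrm{Val}\in\mathcal C$, and $\mathrm{Val}$ is the greatest fixed point of every monotone operator that agrees with $\mathcal F$ on $\mathcal C$.*

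*Proof.* Splitting off the first move shows that $\mathrm{Val}=\mathcal F\,\mathrm{Val}$. Suppose $f\le \mathcal Ff$. Max can ensure that the weight so far plus $f$ drops by at most $\varepsilon2^{-n}$ in move $n$, or stays as large as he wishes if it is infinite. Hence $f\le\mathrm{Val}$. The greatest fixed point is reached by transfinite iteration from $+\infty$, and this iteration stays in $\mathcal C$. ∎

## 3 Ranking Cycles

Draw time on the circle $\mathbb R/\mathbb Z$. At time $t$ a **pointer** is at $t$, and clock $x$ is at $t-\nu(x)$. The points occupied by clocks are the **marks**. A location is anchored exactly when the pointer is on a mark, and the next mark that the pointer will meet holds the largest clocks. The arcs between consecutive points, among the marks and the pointer, are the **gaps**. They determine the valuation.

Idle, leave and wrap steps move only the pointer. A copy moves $x$ to the mark under the pointer, and a creation moves $x$ to a new mark. In both cases the former mark of $x$ **dies** if $x$ was its only clock. Marks never move, and the path alone determines which are born and which die.

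A creation is **early** if $X_p=\{x\}$. It then leads to the same region as a wrap. To **postpone** it is to replace it by that wrap.

**Definition 6 (Rank).** Repeat a cycle forever. A mark is **permanent** if it never dies. A set of marks is **rigid** if it has at most one element or consists of permanent marks. A location on the cycle is **rigid** if its set of marks is. A creation is **blind** if the old marks that survive it form a rigid set. The cycle has

- **rank 1** if it has a rigid location;
- **rank 3** if postponing some of its early creations (possibly none) gives a cycle with no rigid location and no blind creation;
- **rank 2** otherwise.

Postponing preserves permanent marks and the number of marks at each location. So rigid locations stay rigid, and the three cases are exclusive. The rank depends only on the pattern. A mark born on the cycle cannot be permanent, since the number of marks is bounded. If there is no creation, all marks are permanent.

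**Example 7.**

1. A cycle has rank 1 if it visits a region where all clocks have the same fractional part. This covers one-clock games. It also has rank 1 if it resets clocks only at instants when some clock is an integer.
2. With two clocks the rank is at most 2, since a creation from two marks has a single survivor.
3. Call a clock *periodic* on a cycle if it is reset there only when its value is an integer. If all clocks but one are periodic, the rank is at most 2. Indeed, every survivor of a creation holds a periodic clock and is therefore permanent. So almost divergent games with any number of periodic clocks and one unrestricted clock are decidable.
4. Put $x,y,z$ on three marks. In each turn of the pointer, let $x$ wrap and create $y$ and $z$ early. This cycle has rank 3.

We can give the marks **names** from a set of size $|\mathcal X|+1$, each new mark taking the least unused name, and store the names in the locations. Cycles of the named game project to cycles of the original game with the same rank and weights.

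**Lemma 8.** *Let $K$ be a strongly connected graph of steps with named marks, and let $\pi$ be a cycle using every transition of $K$. A mark is permanent on $\pi$ if and only if no transition of $K$ kills a mark of that name. The relative positions of these marks are constant along every run in $K$.*

*Proof.* If some transition kills that name, the mark dies at the latest when $\pi$ reaches this transition. Otherwise the mark survives every path in $K$, and marks do not move. ∎

**Proposition 9.** *The rank of a timed automaton is computable in polynomial space.*

*Proof.* Named locations have polynomial size, and every cycle has a power that lifts to the named graph. Guess a location, a set $P$ of names and, step by step, a cycle. Check that the names in $P$ never die and that all other initial names do. Rigidity can then be tested at each step. For rank 3, also guess which creations to postpone and test blindness. ∎

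## 4 Reducing to Kernel Games

For valuations in one region, let $d(\nu,\nu')$ be the diameter of $\{0\}\cup\{\nu(x)-\nu'(x):x\in\mathcal X\}$. Two moves along the same step **match** if their delays $\delta,\delta'$ are the same fraction of the time left before the next wrap.

**Lemma 10.** *Matching moves from $\nu$ and $\nu'$ do not increase $d$, and $|\delta-\delta'|\le d(\nu,\nu')$. If every gap of $\nu'$ is at least $\theta$ times the corresponding gap of $\nu$, the same holds after the moves, and $\delta'\ge\theta\delta$.*

*Proof.* Let $\lambda$ be the fraction, $e=\nu-\nu'$, and $x^*$ a largest clock. Then $\delta'-\delta=\lambda e(x^*)$, which lies between $0$ and $e(x^*)$. The delay subtracts this number from every $e(x)$, and a reset replaces $e(x)$ by 0. This gives the first claim. For the second, one gap is split in the same proportion on both sides, and then some gaps are merged. ∎

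Call a function **regular** if on each region it is Lipschitz, constantly $+\infty$, or constantly $-\infty$. By Lemma 10, $\mathcal F$ preserves regularity when the outputs are regular.

**Definition 11.** A **kernel game** is an elementary game whose rates and transition weights are 0 and whose outputs are regular for every value of the parameters.

**Theorem 12.** *A kernel game with semilinear outputs and no cycle of rank 3 can be solved, and its value is regular.*

We prove this in Section 6. Here we deduce Theorem 1 from it and from three lemmas. The first is proved in Appendix A.

**Lemma 13.** *A game with semilinear outputs whose non-goal locations are all floating can be solved.*

Games can be solved one strongly connected component at a time. Solved locations become goals with their values as outputs, and a location on no cycle needs one application of $\mathcal F$.

**Lemma 14.** *Suppose the non-goal locations form a strongly connected graph $K$ without cycles of rank 3, and the outputs are semilinear and regular. Suppose that for some location $\ell_0$, every run in $K$ from $\ell_0$ to $\ell_0$ has weight 0. Then the game can be solved and its value is regular.*

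*Proof.* Let $\Psi_\ell(\nu)$ be the weight of a run in $K$ from $(\ell,\nu)$ to $\ell_0$. It does not depend on the run, because $(\ell,\nu)$ is the end of some run from $\ell_0$. It is affine, as one sees by fixing a path and the fractions used for its delays. A move in $K$ from $(\ell,\nu)$ to $(\ell',\nu')$ has weight $\Psi_\ell(\nu)-\Psi_{\ell'}(\nu')$. At a floating location of rate $r$, we have $\Psi_\ell(\nu)=r\delta+\Psi_\ell(\nu+\delta)$.

If some moves from $\ell$ leave $K$, let $h_\ell(\nu)$ be the owner's optimum of weight plus output over these moves. Replace them by one idle step to a new goal with output $h_\ell-\Psi_\ell$. By the last identity, the owner gains nothing by waiting before this step. Now set all rates and weights to 0. The result is a kernel game with value $\mathrm{Val}-\Psi$, and Theorem 12 applies. ∎

A function $f\ge0$ is **scalable** if $f(\nu')\ge\theta f(\nu)$ whenever $0<\theta\le1$ and every gap of $\nu'$ is at least $\theta$ times the corresponding gap of $\nu$. Constants in $[0,\infty]$ are scalable. So are non-negative affine functions, since they are non-negative combinations of gaps.

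**Lemma 15.** *With non-negative weights and scalable outputs, the value is scalable. A scalable semilinear function is regular.*

*Proof.* The first claim follows from Lemmas 5 and 10. All gaps are positive inside a region, so a scalable function is either infinite throughout the region or finite and continuous on it. A continuous semilinear function on a convex set is Lipschitz. ∎

**Proof of Theorem 1.** A semilinear function takes rational or infinite values at rational points, so it suffices to solve the game.

*(a)* Name the marks. We show that every game with semilinear outputs whose cycles have rank 1 can be solved, by induction on the number of transitions between non-goal locations. We may assume that these locations form a strongly connected graph $K$. If all are floating, apply Lemma 13.

Otherwise take a cycle through all transitions of $K$. It has a rigid location. The last anchored location $\ell$ at or before that one has the same marks, so $\ell$ is rigid too. By Lemma 8, a run from $(\ell,\nu)$ can return to $\ell$ only with the same valuation $\nu$.

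Redirect the transitions entering $\ell$ to a new goal whose output is a new parameter $z'$. By induction we can compute the value $\Phi(\nu,z,z')$ of this game at $(\ell,\nu)$. The greatest fixed point of a monotone system can be computed one unknown at a time (Bekić's principle). Hence
$$\mathrm{Val}(\ell,\nu)=\max\{z'\in\overline{\mathbb R} : z'\le\Phi(\nu,z,z')\},$$
which is semilinear. Give the new goal this function as output, and use the induction hypothesis again to solve the other locations.

*(b)* We use the semi-unfolding theorem of [9]. For an almost divergent game and an initial configuration, one can decide whether the value is infinite. If it is finite, one can compute a finite game with the same value whose cycles are copies of zero cycles of the original game. Its outputs are the original ones or infinite constants.

In the elementary form of this game, every cycle passes through a location of the region graph. So each component that contains a cycle satisfies Lemma 14, provided its outputs are regular. Solving the components from the leaves upwards maintains this condition.

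*(c)* We first remove the diverging cycles. If Min can force a goal at all, she can do so within as many steps as there are locations. This gives a computable bound $W$ on finite values.

The infimum weight of the runs along a path is the least weight of a corner-point run along it [3, 9], and these weights are integers. Store in the location, for each corner of the current region, the least weight of a corner-point run along the path so far that ends there, capped at $W+2$. When all these numbers exceed $W+1$, go to a goal with output $+\infty$. The initial value is unchanged, because a strategy of Min within 1 of a finite value never triggers this. A reachable cycle of the new game can be repeated forever with bounded infimum weight, so it does not diverge.

Every cycle now has rank 1 or is a zero cycle of rank 2. Run the induction of (a), restricted to scalable outputs and with $z'\in[0,\infty]$. Lemma 15 preserves this restriction. If the cycle through all transitions of $K$ has rank 1, proceed as in (a). Otherwise it is a zero cycle, so every move in $K$ has weight 0. The outputs are regular by Lemma 15, and Lemma 14 applies. ∎

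## 5 Simplifying Transformations of Kernel Games

### 5.1 Relaxing guards

In the **relaxed** game, valuations range over the closures of the regions. Leave steps, floating idle steps and creations may use any delay in $[0,1-\max\nu]$, and outputs are extended by continuity. Distinct marks may now occupy the same point, but we keep them formally distinct. The first claim of Lemma 10 still holds.

**Lemma 16.** *Consider a kernel game whose finite outputs are $\Lambda$-Lipschitz for $d$.*

1. *Its value is regular and agrees with that of the relaxed game.*
2. *Choose some floating locations with no outgoing wrap. Give them rate $\Lambda$ if they are Min's and $-\Lambda$ if they are Max's. The resulting value agrees with that of the relaxed kernel game in which these locations are urgent, that is, allow only delay 0.*

*Proof.* Let $\mathcal C$ consist of the functions that are $\Lambda$-Lipschitz or constantly infinite on each region. We identify them with their continuous extensions. The family $\mathcal C$ is closed under infima. By Lemma 10 it is closed under the relaxed operators, with or without urgent locations. On $\mathcal C$, optimising over an interval of delays or over its closure gives the same result. For the second claim, $d(\nu,\nu+\delta)=\delta$, so delay 0 is optimal in the chosen locations. Apply Lemma 5. ∎

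### 5.2 Fixing delays

Call a step **silent** if it is a leave or idle step into a floating non-goal location.

**Lemma 17.** *The value of a relaxed kernel game is unchanged if every silent step must use delay 0 when its source and target have the same owner, and the maximal delay otherwise.*

*Proof.* Let $\mathcal C$ consist of the functions $f$ such that $\delta\mapsto f(\ell,\nu+\delta)$ is non-increasing at Max's floating locations and non-decreasing at Min's. Waiting only removes options from the owner, so $\mathcal F$ preserves $\mathcal C$. The family is closed under infima, and for $f\in\mathcal C$ the prescribed delays are optimal. Apply Lemma 5. ∎

## 6 Solving Kernel Games

**Proof of Theorem 12.** The value is regular by Lemma 16. It suffices to compute it at anchored locations, since Lemma 13 then gives the rest.

Apply Lemmas 16 and 17. In a play that starts at an anchored location, the pointer at a floating location is always at the left or the right end of the arc between its two neighbouring marks. Record which end in the location. An early creation from the right end has exactly the effect of a wrap, so replace it by a wrap. Name the marks of the resulting graph $H$. It has three properties.

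- At each location, the configuration is determined by the relative positions of the marks.
- Every cycle comes from a cycle of rank at most 2 by postponing creations. So it has a rigid location or a blind creation.
- Every early creation starts from the left end.

Since all weights are 0, the value is the infimum of the numbers $v$ such that Min can force an output smaller than $v$. Treat $v$ as one more parameter. We are left with a reachability game. In such a game, an **exit** is a move that ends the play. It is given by the set of configurations from which it is a win for Min.

*Claim. On every subgraph of $H$ with semilinear exits, the winning set of Min is effectively semilinear in the configuration and the parameters.*

We use induction on the number of transitions. Transitions into solved locations become semilinear exits, so we may assume that the subgraph is strongly connected and has a transition. Take a cycle through all its transitions. Let $c$ be the tuple of relative positions of its permanent marks. By Lemma 8, $c$ is constant along plays. Fix $c$ and the parameters.

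We find a transition $t$, with source $\ell$, that has the following property.

> (∗) The configurations at $\ell$ are described by one real number $u$ ranging over an interval. For every set $U$ of configurations, the set of $u$ from which $t$ leads into $U$ is an interval.

Here "leads into" means for some delay if $\ell$ is Min's, and for all delays if $\ell$ is Max's.

If the cycle has a rigid location $\ell$, there is only one configuration at $\ell$. Any transition from $\ell$ then satisfies (∗).

Otherwise let $t$ be a blind creation. The marks at $\ell$ are a non-empty rigid set $S$ and one mark $m$ that dies. The relative positions in $S$ are fixed. Let $u$ be the arc to $m$ from the preceding mark. The configuration after $t$ depends only on the position of the new mark relative to $S$. Let $Y(u)$ be the set of its possible positions.

- From the left end, $Y(u)$ is an arc $[a,m]$, $[m,b]$ or $[a,b]$, with $a,b\in S$.
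- From the right end, $Y(u)$ is the position of the next mark. That mark is in $S$, since otherwise $t$ would be early.

In every case $Y(u)$ increases with $u$, decreases with $u$, or is constant. So both "$Y(u)$ meets $U$" and "$Y(u)$ is contained in $U$" define intervals. This proves (∗).

For a set $I$ of values of $u$, replace $t$ by an exit that Min wins exactly when $u\in I$. Let $W_I$ be her winning set in this game. Let $\Gamma(I)$ be the set of $u$ from which $t$ leads into $W_I$. The map $\Gamma$ is monotone. By Bekić's principle, the true winning set is $W_{I^*}$, where $I^*$ is the least fixed point of $\Gamma$. By (∗), every value of $\Gamma$ is an interval. Hence

$$I^*\text{ is the least interval } I \text{ such that }\Gamma(I)\subseteq I .$$

An interval is described by two endpoints and two bits. Taking these as new parameters, the induction hypothesis gives a formula for $W_I$, and hence for $\Gamma(I)$. The displayed description of $I^*$ is then a first-order formula, uniform in $c$ and the parameters. So $W_{I^*}$ is effectively semilinear. This proves the claim and the theorem. ∎

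## 7 Undecidability

We reduce from the halting problem for deterministic two-counter machines started with empty counters [13]. We first turn a machine into a game on one real register. We then show that any cycle of high enough rank can store this register.

### 7.1 A multiplication game

Two players, Prover and Checker, move along a finite graph whose edges carry rational **factors**. The register starts at $s_0=-1$, and $s_j$ is $s_{j-1}$ times the factor of the $j$-th edge. Each vertex $v$ has an interval $J_v$. There is a **violation** at index $j$ if $s_j$ is outside the interval of the $j$-th vertex.

The graph begins with a chain of $R$ edges of factor $1/5$, where $R$ is fixed below. After $j$ edges, counter values $c_1,c_2$ are represented by $s_j=-2^{-c_1}3^{-c_2}5^{-j}$. Put $p_1=2$ and $p_2=3$.

- An increment of $c_i$ is an edge of factor $1/(5p_i)$.
- At a test of $c_i$, Prover claims "zero" or "positive", with factor $1/5$. Checker may proceed to the corresponding next state, with factor $1/5$ after "zero" and $p_i/5$, a decrement, after "positive". Checker may instead **challenge**, with factor $-1/7$.
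- A challenge to "zero" leads to a vertex of Prover with loops of factors $5$ and $p_{3-i}$. A challenge to "positive" leads, through an edge of factor $p_i$, to a vertex of Prover with loops of factors $2$, $3$ and $5$. From both vertices an edge of factor 1 leads to the vertex *accept*.
- The vertex *accept* has interval $\{1/7\}$ and a loop of factor 1. The halting state has interval $\{1\}$ and a loop of factor $1/5$. All other vertices have interval $[-1,1/7]$.

**Lemma 18.** *In every play, the sequence $(s_j)$ is non-decreasing, and the numbers $|s_j|$ are pairwise distinct at the indices before accept is reached.*

1. *If the machine does not halt, Prover can avoid all violations and reach accept after any challenge.*
2. *If it halts, there are $N$ and $\gamma>0$ such that Checker can force some $s_j$ to be at distance at least $\gamma$ from its interval. The index satisfies $R<j\le N$ and is no later than the first visit to accept.*

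*Proof.* Before a challenge, $s_j$ is negative and $|s_j|$ strictly decreases. After it, $s_j$ is positive, strictly increases until the edge into *accept*, and has a factor 7 in its denominator. This gives the first sentence.

After a challenge, Prover can bring the register to exactly $1/7$ if and only if the claim was true. So truthful claims prove (1). For (2), Checker challenges the first false claim. Every play then reaches the halting state, exceeds $1/7$, or enters *accept* with a wrong value. Branching is finite, so there are finitely many such plays up to the first violation. ∎

### 7.2 Storing a sequence in a cycle

Let $\pi$ be a pattern with at least one creation. After passing to a power, each permanent mark returns to its own class after one round. Unroll $\pi$ over rounds $n\in\mathbb Z$. The next lemma is proved in Appendix B.

**Lemma 19.** *There are a relaxed run with the same rational gaps in every round (the **base run**), an integer $L\ge1$ and a rational $\varepsilon>0$. For each non-permanent mark $\mu$ there are a sign $\sigma(\mu)$ and an index $\tau(\mu)\in\mathbb Z$. These satisfy:*

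1. *The map $\tau$ is injective. The copy of $\mu$ in the next round has the same sign and has index $\tau(\mu)+L$.*
2. *For every non-decreasing sequence $(s_j)$ in $[-1,1]$, displacing each non-permanent mark $\mu$ by*
$$\xi(\mu)=\varepsilon\,\sigma(\mu)\,s_{\tau(\mu)}$$
*gives a relaxed run. Marks occupy distinct points as long as the $s_j$ involved are distinct.*

For permanent marks we put $\xi(\mu)=0$.

### 7.3 The reduction

**Proof of Theorem 2.** In case (a), let $\tilde\pi=\pi$. In case (b), let $\tilde\pi$ be a postponement of $\pi$ with no rigid location and no blind creation. In both cases $\tilde\pi$ has a creation. Take a power and a rotation so that it starts at an anchored location and Lemma 19 applies. Shift $\tau$ and choose $R$ so that every non-permanent mark present in round $n-1$ or $n$ has its index in $[Ln,Ln+R]$.

*The ideal game.* We first describe a relaxed game with zero weights, in which Max is Prover and Min is Checker. Let $C$ be a large constant.

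The first $R$ edges of the multiplication game are forced. They fix $s_0,\dots,s_R$. We start round 0 in the valuation that Lemma 19 prescribes for these numbers. It is rational and lies in the region itself. Round $n$ proceeds as follows.

1. If *accept* has been reached, the play ends with payoff $C$.
2. Otherwise the players use $L$ idle steps to play the edges numbered $Ln+R+1,\dots,Ln+R+L$. The location remembers the last $R+L$ edges. It therefore determines the ratios $\rho_j=s_j/s_{Ln}$ for $Ln\le j\le Ln+R+L$.
3. Max goes through the steps of $\tilde\pi$ and places each new mark where he likes. At each creation, Min sees a set of marks, the **view**, and may stop the play with payoff $C-E$. The error $E$ is defined below.

In case (a), the view consists of the new mark and all marks present just before the creation. In case (b), it consists of the marks present just after the creation.

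Each view shares a non-rigid set of marks with the previous view, or with the initial configuration. In case (a), this set consists of the marks just before the creation, and there is no rigid location. In case (b), it consists of the survivors, and the creation is not blind.

*The error.* For a mark $\mu$ in a view of round $n$, write $\xi(\mu)=k_\mu s_{Ln}$. The rational number $k_\mu$ is determined by the location. All indices up to $Ln+R$ precede *accept*. So by Lemma 18 and the injectivity of $\tau$, we have $k_\mu\ne k_{\mu'}$ for distinct marks that are not both permanent. Every non-rigid set contains such a pair.

Let $D(\mu,\mu')$ be the arc from $\mu$ to $\mu'$ minus the same arc in the base run. It is an affine function of the valuation. Fix a pair in the view with $k_\mu\ne k_{\mu'}$, and define the **reading**
$$\hat s=\frac{D(\mu,\mu')}{k_{\mu'}-k_\mu}.$$
The error $E$ is the largest of the following numbers:

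- $|D(\mu,\mu')-(k_{\mu'}-k_\mu)\hat s|$, for all pairs in the view;
- the distance from $\rho_j\hat s$ to the interval of the $j$-th vertex, for $Ln\le j\le Ln+R+L$.

It is a maximum of finitely many affine functions with rational coefficients.

*If the machine does not halt, the value is $C$.* Max follows Lemma 18(1) and places the marks as in Lemma 19. Every reading equals $s_{Ln}$ and every error is 0. So every play has payoff $C$ or is infinite. Min obtains at most $C$ by stopping at the first view.

*If the machine halts, the value is less than $C$.* Suppose that the first $i$ views have errors at most $\eta$. We claim that, for a constant $K_i$ independent of $\eta$ and of the play, the $i$-th view satisfies
$$|\hat s-s_{Ln}|\le K_i\eta\qquad\text{and}\qquad|D(\mu,\mu')-(\xi(\mu')-\xi(\mu))|\le K_i\eta\ \text{ for all pairs.}$$
The second inequality holds with $K_0=0$ in the initial configuration. For the inductive step, take a pair with $k_\mu\ne k_{\mu'}$ that is shared with the previous view. Its arc has not changed, so
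$$|k_{\mu'}-k_\mu|\,|\hat s-s_{Ln}|\le(K_{i-1}+1)\eta .$$
The coefficients $k_\mu$ range over a finite set. This gives the first inequality, and the bound on the error then gives the second.

Min follows Lemma 18(2). The violation it forces is declared within boundedly many rounds, and before the play can end in step 1. Suppose all errors up to the first view of that round are at most $\eta$. Then the error of that view is at least $\gamma-K\eta$, for a constant $K$. This is impossible if $\eta<\gamma/(K+1)$. Fix such an $\eta>0$. By stopping at the first error above $\eta$, Min obtains at most $C-\eta$.

*Realising the ideal game.* To stop, Min takes an idle step to a goal of her choice. There is one goal for each affine piece of $E$. Choose $C$ so that all final weights are non-negative, and multiply them by a common denominator. Outside step 2, all locations belong to Max and have rate 0, with the following exceptions.

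In case (a), the floating location before each creation belongs to Min and has rate $\Lambda$, an integer Lipschitz constant of the final weights. There she either stops or performs the creation. By Lemma 16(2), this location is urgent. So Max's leave step chooses the position of the new mark, and Min sees that position together with all the old marks.

In case (b), each creation of $\tilde\pi$ is followed by an anchored location of Min, where she either stops or returns control by an idle step. Each postponed creation is performed as the original creation of $\pi$, from a floating location given to Min. By Lemmas 16(1) and 17, the preceding leave step has maximal delay, so this creation acts as a wrap.

In both cases the game follows $\pi$ and has the value of the ideal game. In case (b), all its cycles are zero cycles. Hence "$\mathrm{Val}\ge C$?" is undecidable.

*The comparison $\le$.* Exchange the players, so that Min is Prover and Max may stop with payoff $C+E$. In case (a), Max's urgent locations now have rate $-\Lambda$. At the start of each round, as long as there has been no challenge, also allow Min to stop with payoff $C-\hat s$. Here $\hat s$ is read from two marks of the current location, which is not rigid.

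If the machine does not halt, faithful play either reaches *accept* or has $s_j\to0$. So the value is at most $C$. If it halts, Max stops at the first error above a small $\eta$, which occurs within boundedly many rounds. If Min stops earlier, she pays at least $C+|s_{Ln}|-K\eta$, and $|s_{Ln}|$ is bounded below over those rounds. So the value exceeds $C$. ∎

**Remark 20.** The final weights can be removed by acyclic additions to the game. At an anchored goal, write the final weight as a non-negative combination of the gaps. Charge it during one more turn of the pointer, with one rate per gap. This covers case (b).

At a floating goal, use the fact that the gaps sum to 1 to eliminate the gap behind the pointer. The same construction then works with integer weights. To keep the weights non-negative, use one additional clock, reset on stopping and used nowhere earlier, which turns the pointer into a mark.

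## References

1. R. Alur and D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126(2), 1994.
2. N. Basset and E. Asarin. Thin and thick timed regular languages. FORMATS 2011.
3. P. Bouyer, E. Brinksma and K. G. Larsen. Optimal infinite scheduling for multi-priced timed automata. *Formal Methods in System Design* 32(1), 2008.
4. P. Bouyer, F. Cassez, E. Fleury and K. G. Larsen. Optimal strategies in priced timed game automata. FSTTCS 2004.
5. P. Bouyer, S. Jaziri and N. Markey. On the value problem in weighted timed games. CONCUR 2015.
6. P. Bouyer, K. G. Larsen, N. Markey and J. I. Rasmussen. Almost optimal strategies in one clock priced timed games. FSTTCS 2006.
7. T. Brihaye, G. Geeraerts, A. Haddad, E. Lefaucheux and B. Monmege. One-clock priced timed games with negative weights. *Logical Methods in Computer Science* 18(3), 2022.
8. D. Busatto-Gaston, B. Monmege and P.-A. Reynier. Optimal reachability in divergent weighted timed games. FoSSaCS 2017.
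9. D. Busatto-Gaston, B. Monmege and P.-A. Reynier. Symbolic approximation of weighted timed games. FSTTCS 2018. arXiv:1812.01062.
10. Q. Guilmant and J. Ouaknine. Inaproximability in weighted timed games. CONCUR 2024.
11. Q. Guilmant, J. Ouaknine, I. Vialard and A. Wuttke. (Un)Decidability of two-clock weighted timed games. arXiv:2507.10550.
12. M. Jurdziński and A. Trivedi. Reachability-time games on timed automata. ICALP 2007.
13. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
14. B. Monmege, J. Parreaux and P.-A. Reynier. Decidability of one-clock weighted timed games with arbitrary weights. *Logical Methods in Computer Science* 21(1), 2025.
15. A. Puri. Dynamical properties of timed automata. *Discrete Event Dynamic Systems* 10, 2000.
16. I. Vialard. Deciding the value of two-clock almost non-Zeno weighted timed games. CSL 2026. arXiv:2508.00014.
17. I. Vialard and J. Ouaknine. Approximating the value of time-bounded weighted timed games. arXiv:2610.21487.

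## A Proof of Lemma 13

A *simple* game has one clock ranging over $[0,1]$, no other guards, no resets, integer weights and rational affine final weights. We use the following result of [7]. At each location of a simple game, the value is constantly infinite, or is continuous and piecewise affine. Its number of pieces is bounded by a computable function of the number of locations and the largest absolute transition weight. By continuity in the final weights, the same bound holds when their constant terms are real.

In the game of Lemma 13, all transitions between non-goal locations are idle. So we may work in one region. Fix the marks and the parameters. The only remaining variable is the position $p$ of the pointer in an open interval. Each transition to a goal can be treated as an idle step to a goal whose output is a semilinear function of $p$.

By quantifier elimination, boundedly many points cut the interval into open cells on which every output is affine or constantly infinite. The slopes lie in a finite set $\Sigma\subseteq\mathbb Q$. The bound and $\Sigma$ are computable and do not depend on the marks or the parameters. Write $r_\ell$ for the rate of $\ell$, and add all the numbers $-r_\ell$ to $\Sigma$.

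*The number of pieces is bounded.* Consider a cell $(\alpha,\beta)$. The moves from $\ell$ that wait until $\beta$ or later can be replaced by one transition to a goal. Its output has the form $r_\ell(\beta-p)+c_\ell$, with $c_\ell\in\overline{\mathbb R}$.

Closing the cell does not change the value on it. This follows from Lemma 5, applied to the functions that are constantly infinite or Lipschitz with constant $\max_{\sigma\in\Sigma}|\sigma|$. An output $+\infty$ is simulated by a location with only a loop. An output $-\infty$ is simulated by a location of Min with a negative loop and an exit. After translating $\beta$ to 1, we have the last part of a simple game, and the bound of [7] applies.

*All slopes lie in $\Sigma$.* Write $V_\ell$ for the value at $\ell$, and suppose that some $V_\ell$ has a slope $\sigma\notin\Sigma$. Choose a small closed interval $J$ where this occurs and where all values are affine or infinite. Choose it so that for every transition $\ell\to\ell'$ of weight $w$ with $V_\ell$ finite, the function $w+V_{\ell'}-V_\ell$ is identically zero or nowhere zero on $J$. In the first case call the transition *tight*.

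Let $S$ be the set of locations with slope $\sigma$ on $J$. It contains no goal, and tight transitions from $S$ stay in $S$. Let $f$ be obtained from $V$ by adding, at every location of $S$, the same tent function supported in $J$, of very small height and slope. We show that $f\le\mathcal Ff$. This is clear outside $S\times J$.

- If $\ell\in S$ is Max's, then $V_\ell(p)+r_\ell p$ is non-increasing, and strictly decreasing on $J$. So delay 0 is optimal inside $J$, and $\ell$ has a tight transition. This transition gives $f_\ell\le(\mathcal Ff)_\ell$.
- If $\ell\in S$ is Min's, then $V_\ell(p)+r_\ell p$ is non-decreasing, and strictly increasing on $J$. So $f_\ell(p)+r_\ell p$ is still non-decreasing. Moreover $f_\ell\le w+f_{\ell'}$ for every transition, tight or not. These two facts give $f_\ell\le(\mathcal Ff)_\ell$.

Since $f$ exceeds $V$ somewhere, this contradicts Lemma 5.

*Definability.* Consider the tuples of functions of $p$ that respect the bound on the number of pieces, with each piece infinite or of slope in $\Sigma$, and with arbitrary values at the breakpoints. Such a tuple is described by finitely many reals and finitely many discrete choices. The condition $f\le\mathcal Ff$ is first-order in this description, the marks and the parameters. By Lemma 5, the value is the pointwise maximum of the tuples satisfying it. It is therefore effectively semilinear. ∎

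## B Proof of Lemma 19

Say that $\mu$ **precedes** $\mu'$ if, at some creation, they are consecutive among the old marks and the new one. Every arc between marks is a sum of gaps between such pairs. Displacing the marks of a relaxed run by offsets $\xi$ changes the gap from $\mu$ to $\mu'$ by $\xi(\mu')-\xi(\mu)$. The result is a relaxed run provided that all these gaps stay non-negative.

Placing every new mark in the middle of its arc defines an affine map from the closed initial region to itself. This map has a fixed point. So the relaxed runs with the same gaps in every round form a non-empty rational polytope. Take as base run a rational point of its relative interior. A gap that is 0 in the base run is then 0 in every such run. Write $\mu\to\mu'$ if $\mu$ precedes $\mu'$ with gap 0 in the base run.

*The relation $\to$ has no cycle.* A cycle involves only a finite stretch of the path. In any relaxed run along that stretch, the gaps of the cycle sum to an integer, because the marks are fixed points on the circle. The relaxed runs form a convex set, so this integer is constant. It is positive for an ordinary run, and so cannot be 0 for the base run.

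Let $Q$ be the finite quotient of $\to$ by the shift of one round. For a non-permanent mark $\mu$, let $n(\mu)$ be the round of its birth. Label an edge $\mu\to\mu'$ between such marks by $n(\mu')-n(\mu)$.

*Every edge of $Q$ lies on a cycle of $Q$.* Otherwise, move slightly forward all marks whose class is reachable from the head of the edge. No zero gap becomes negative, and the gap of this edge becomes positive. This contradicts the choice of the base run.

A cycle of $Q$ through a permanent mark would lift to a cycle of $\to$. So permanent marks are isolated in $Q$. For the same reason, no closed walk in $Q$ has total label 0.

In a strongly connected component of $Q$, all cycles have total labels of the same sign. Indeed, given two cycles of opposite signs, take a closed walk meeting both. Suitable numbers of copies of this walk and of the cycle of the opposite sign would form a closed walk of total 0. Let $\sigma$ be the common sign on the component, and let $\sigma=+1$ on isolated vertices.

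After multiplication by $\sigma$, every cycle has a positive total. By the usual criterion for difference constraints, there is a function $\varphi$ on the non-permanent classes such that
$$\sigma(\mu)\big(n(\mu')+\varphi(\mu')-n(\mu)-\varphi(\mu)\big)>0\qquad\text{whenever }\mu\to\mu' .$$
These conditions are open, so we may take the values of $\varphi$ rational and distinct modulo 1. Let $L$ be their common denominator and put $\tau(\mu)=L\,(n(\mu)+\varphi(\mu))$. This gives property (1).

For property (2), let $\varepsilon$ be rational and less than half the smallest positive gap of the base run. Positive gaps then stay positive. If $\mu\to\mu'$, the two marks have the same sign $\sigma$, and their gap becomes
$$\varepsilon\,\sigma\,(s_{\tau(\mu')}-s_{\tau(\mu)}).$$
This is non-negative, because $\sigma(\tau(\mu')-\tau(\mu))>0$ and $(s_j)$ is non-decreasing. It is positive if the two terms of the sequence differ. ∎
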